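\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\wt}{\operatorname{wt}}

\title{Phragm\'en with Reserves Guarantees $17/9$-Approximate\\ Core Stability at All Committee Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how close to the core an approval-based committee can stay when its seats are filled one at a time and its final size is unknown.
With $n$ voters, a size-$k$ committee is $\lambda$-stable if fewer than $\lambda n|T|/k$ voters strictly prefer any given nonempty set $T$ of candidates.
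Lin and Wang~[arXiv~2026] proved that sequential Phragm\'en is $2$-stable for every $k$ and that this rule achieves no smaller factor.
The exact-core rule of Becker, Greger, and Peters~[arXiv~2026] needs to know $k$.
We show that the factor $2$ can be beaten without knowing $k$.
A variant of sequential Phragm\'en in which voters keep part of their money in reserve computes, in polynomial time, one ranking of the candidates whose every prefix is $17/9$-stable.
The guarantee holds for weighted voters and for the Droop quota, and it has no additive error.
A simpler variant achieves the factor $4g/(3g-1)$ against groups whose members all gain at least $g$ approved candidates.
We also construct an election in which every ranking has a prefix that is not $31/30$-stable.
\end{abstract}

\section{Introduction}

In an approval-based committee election, voters report which candidates they approve, and they evaluate a committee by counting its approved members.
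The core~\cite{aziz2017} is a demanding notion of proportionality for such elections.
It gives each group of voters a share of the seats equal to its share of the electorate, and it asks that no group be able to make all of its members better off with those seats.
In many applications, such as hiring from a shortlist or displaying a list of recommendations, the number of seats is not known when the candidates are ordered.
One then needs a single ranking whose first $k$ candidates form a good committee for every $k$~\cite{skowron2017}.
A rule that selects its committees in this way is called \emph{committee monotone}.

A committee is $\lambda$-stable if it withstands all objections by groups that are at least $\lambda$ times as large as the core requires.
For a given committee size, Jiang, Munagala, and Wang~\cite{jiang2020} obtained $\lambda=16$ by rounding the stable lotteries of Cheng et al.~\cite{cheng2020}, and Gao, Sun, and Vondr\'ak~\cite{gao2026} obtained $\lambda=3.651$.
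Becker, Greger, and Peters~\cite{becker2026core} then reached $\lambda=1$.
No committee monotone rule can match this.
Indeed, the core implies both extended justified representation (EJR) and weak Pareto optimality, and Becker and Frank~\cite{beckerfrank2026} found an election in which no ranking has both properties at every prefix.
On the positive side, Lin and Wang~\cite{linwang2026} proved that sequential Phragm\'en, which is committee monotone, is $2$-stable, and that their analysis of this rule is tight.
To our knowledge, $2$ is the best factor known for any committee monotone rule.

We give a committee monotone rule with factor $17/9$ (Theorem~\ref{thm:main}).
Like sequential Phragm\'en, it runs in polynomial time, allows weighted voters and arbitrary tie-breaking, and stores one number per voter.
The guarantee covers every deviation, including those in which each voter gains a single candidate.
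If each deviating voter must gain at least $g$ candidates, a related rule achieves the factor $4g/(3g-1)$ (Theorem~\ref{thm:gain}).
The case $g=1$ is the theorem of Lin and Wang, the next two values are $8/5$ and $3/2$, and the limit is $4/3$.
Finally, no committee monotone rule guarantees the factor $31/30$ (Theorem~\ref{thm:lower}).
We do not determine the optimal factor between $31/30$ and $17/9$.

\paragraph{Our Technique.}
Sequential Phragm\'en can be described as a process in which voters earn money at unit rate and always bid their whole balance~\cite{skowron2021}.
A candidate is bought when the bids of its supporters reach one.
Lin and Wang integrate over time the constraint that the bids for an unelected candidate are at most one, and they treat separately the elected and the unelected candidates of a deviation.
We use both ideas.
In our language, their argument charges each voter her average bid for an unelected candidate.

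Two different voters lose a factor $2$ in that argument.
The first pays at regular intervals.
Her bid falls to zero after each payment, so her average bid is half of a payment.
The second never pays, and her average bid is half of her income.
We help the first voter by changing the rule: she holds back part of her balance, so her bid stays positive after a payment.
We help the second by changing the analysis: we charge a mixture of the average bid and the final bid.
Each change hurts the other voter.
The two can nevertheless be combined if a voter holds back a larger fraction when her bid is small compared with her past spending.
An exact formula for the integral of her bid then reduces the proof to a few quadratic inequalities.

For the lower bound, one group of voters first spends its share on a limited supply of cheap candidates.
During this time a second group has to be served separately.
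Once the cheap candidates run out, the two groups could share candidates, and the earlier seats of the second group become partly wasted.

\paragraph{Additional Related Work.}
Proportional rankings were introduced by Skowron et al.~\cite{skowron2017}.
Every prefix of the sequential Phragm\'en ranking satisfies proportional justified representation (PJR)~\cite{brill2024}, and Skowron~\cite{skowron2021} bounded the proportionality degree of this rule.
Whether EJR can be achieved at every prefix is listed as open in~\cite{lackner2023,beckerfrank2026}.
Other modifications of Phragm\'en's process have been proposed for different purposes.
Jaworski and Skowron~\cite{jaworski2022} vary earning rates and candidate costs to obtain degressive or regressive proportionality.
In Skowron's rule for additive utilities~\cite{skowron2026}, voters may withhold money while waiting for a candidate they value more.

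Certifying proportionality by personal prices is also an established idea~\cite{petersskowron2020,peters2021}.
Our Lemma~\ref{lem:prices} uses prices of the form that appears in the core+ axiom of Becker, Greger, and Peters~\cite{becker2026core}; see Casey~\cite{casey2026} for an exposition.

\section{Model}\label{sec:model}

We follow the notation of~\cite{linwang2026}.
An election has a set $\mathcal C$ of $m\ge1$ candidates and a finite set $\mathcal N$ of voters.
Voter $i$ has a weight $w_i>0$ and approves the candidates in $A_i\subseteq\mathcal C$.
For $S\subseteq\mathcal N$ and $D\subseteq\mathcal C$, put
\[
  \wt(S)=\sum_{i\in S}w_i,\qquad n=\wt(\mathcal N),\qquad u_i(D)=|A_i\cap D|.
\]
The election is unweighted if all weights equal one.

\begin{definition}[Approximate Stability]\label{def:stability}
Let $\lambda\ge1$, and let $W\subseteq\mathcal C$ be a committee of size $k\ge1$.
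A nonempty set $T\subseteq\mathcal C$ \emph{$\lambda$-blocks} $W$ if
\[
  \wt\bigl(\{i\in\mathcal N:u_i(T)>u_i(W)\}\bigr)\ge\lambda\frac{n|T|}{k}.
\]
The committee is \emph{$\lambda$-stable} if no set $\lambda$-blocks it.
A ranking $(c_1,\ldots,c_m)$ of $\mathcal C$ is \emph{$\lambda$-stable} if its prefix $W_k=\{c_1,\ldots,c_k\}$ is $\lambda$-stable for every $1\le k\le m$.
\end{definition}

We may assume that each candidate has a supporter.
Any other candidates can be placed at the end of the ranking, because no voter can improve on a prefix that contains all approved candidates.

\section{Phragm\'en with reserves}\label{sec:rule}

All amounts of money are measured per unit of voter weight.
By time $t$, voter $i$ has earned $t$ and has paid some amount $P_i$.
She offers $b(t,P_i)$ to every unselected candidate that she approves.
Here $b$ is a \emph{bid function}: a continuous function on $\{(t,P):0\le P\le t\}$ that is strictly increasing and unbounded in $t$, is nonincreasing in $P$, and satisfies
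\[
  0\le b(t,P)\le t-P.
\]
The \emph{funding time} of an unselected candidate $c$ is the time $t$, not earlier than the current time, at which
\begin{equation}\label{eq:funding}
  \sum_{i:c\in A_i}w_i\,b(t,P_i)=1.
\end{equation}
Algorithm~\ref{alg:rule} repeatedly selects a candidate with the earliest funding time and collects the bids of its supporters.

\begin{algorithm}[H]
\caption{Sequential selection with bid function $b$}\label{alg:rule}
\begin{algorithmic}[1]
\REQUIRE An election $(\mathcal C,\mathcal N,(w_i,A_i)_{i\in\mathcal N})$.
\ENSURE A ranking $(c_1,\ldots,c_m)$ of $\mathcal C$.
\STATE $t_0\leftarrow0$, and $P_i\leftarrow0$ for all $i\in\mathcal N$.
\FOR{$j=1,\ldots,m$}
  \STATE For each unselected candidate, solve~\eqref{eq:funding} for $t\ge t_{j-1}$.
  \STATE Let $c_j$ be any candidate with the smallest solution, and let $t_j$ be this solution.
  \FORALL{$i\in\mathcal N$ with $c_j\in A_i$}
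    \STATE $p_{i,c_j}\leftarrow b(t_j,P_i)$, and then $P_i\leftarrow P_i+p_{i,c_j}$.
  \ENDFOR
\ENDFOR
\STATE \textbf{return} $(c_1,\ldots,c_m)$.
\end{algorithmic}
\end{algorithm}

The choice $b(t,P)=t-P$ gives sequential Phragm\'en.
In \emph{Phragm\'en with reserves}, the bid $b=b(t,P)$ is the solution of
\begin{equation}\label{eq:reserve}
  t-P=b+\underbrace{\frac1{10}\,b+\frac3{10}\min\Bigl\{b,\frac P5\Bigr\}}_{\text{reserve}}.
\end{equation}
Explicitly,
\begin{equation}\label{eq:explicit}
  b(t,P)=\max\Bigl\{\frac57\,(t-P),\ \frac{10}{11}\Bigl(t-\frac{53}{50}P\Bigr)\Bigr\},
\end{equation}
which is a bid function.
A voter who has paid nothing bids $10/11$ of her balance.
A voter whose balance is small compared with her past spending bids $5/7$ of it.

The following facts hold for every bid function.

\begin{lemma}\label{lem:invariants}
In each round, every unselected candidate has a unique funding time.
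At every time $t$ of the process, $P_i\le t$ for all voters, and every unselected candidate $c$ satisfies
\begin{equation}\label{eq:invariant}
  \sum_{i:c\in A_i}w_i\,b(t,P_i)\le1.
\end{equation}
Moreover, $t_j\ge j/n$ for all $j$.
\end{lemma}

\begin{proof}
Both inequalities hold at time zero.
Suppose they hold at the start of a round.
The left-hand side of~\eqref{eq:invariant} is continuous, strictly increasing, and unbounded in $t$, so it reaches one exactly once.
Advancing to the earliest funding time preserves both inequalities.
The payments preserve them as well, since no bid exceeds the voter's balance and no bid increases when $P_i$ increases.
Each round collects a weighted total of one.
After round $j$ we therefore have $j=\sum_iw_iP_i\le nt_j$.
\end{proof}

For rational weights, Phragm\'en with reserves runs in polynomial time.
By~\eqref{eq:explicit}, equation~\eqref{eq:funding} is piecewise linear with at most one breakpoint per voter, and its slopes are sums of terms $\frac57w_i$ and $\frac{10}{11}w_i$.
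Each round thus multiplies a common denominator of the times and payments by an integer whose length is polynomial in the input size.
These numbers are also at most $(m+2)/\min_iw_i$, because a supporter $i$ of an unselected candidate has $w_iP_i\le m$ and $\frac57w_i(t-P_i)\le1$.

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Consider any weighted approval election and any ranking returned by Phragm\'en with reserves.
For every $1\le k\le m$ and every nonempty $T\subseteq\mathcal C$,
\[
  \wt\bigl(\{i\in\mathcal N:u_i(T)>u_i(W_k)\}\bigr)<\frac{17}{9}\cdot\frac{n|T|}{k+1}.
\]
In particular, the ranking is $17/9$-stable.
\end{theorem}

Against groups that demand a larger improvement, it suffices to bid a fixed fraction of the balance.

\begin{theorem}\label{thm:gain}
Let $g\ge1$ be an integer, and run Algorithm~\ref{alg:rule} with $b(t,P)=\frac{2}{g+1}(t-P)$.
For every $1\le k\le m$ and every $T\subseteq\mathcal C$,
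\[
  \wt\bigl(\{i\in\mathcal N:u_i(T)\ge u_i(W_k)+g\}\bigr)\le\frac{4g}{3g-1}\cdot\frac{n|T|}{k+1}.
\]
\end{theorem}

\section{The \texorpdfstring{$17/9$}{17/9}-Stability Guarantee}\label{sec:proof}

We assign personal prices to the candidates so that each candidate collects at most one.
It then remains to show that every voter would have to spend more than $9/17$ of her income on any set that she prefers to the committee.
This is a statement about the bids and payments of a single voter.
We prove it by computing the integral of her bid and bounding two losses, one from her large payments and one from her unspent balance.

No voter can improve on $W_m=\mathcal C$, so fix $k<m$ and write $W=W_k$ and $L=t_{k+1}$.
Lemma~\ref{lem:invariants} gives
\begin{equation}\label{eq:time}
  L\ge\frac{k+1}{n}.
\end{equation}
Stop the process at time $L$, after the first $k$ candidates have been paid for and before $c_{k+1}$ is selected.
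Let $b_i(t)$ be the bid of voter $i$ at time $t$, and let $b_i^*$ be her bid when the process stops.
The values of $b_i$ at the finitely many selection times will not matter.
For a parameter $\omega\in[0,1]$ that is the same for all voters, define
\begin{equation}\label{eq:price}
  r_i=\omega\,b_i^*+\frac{1-\omega}{L}\int_0^Lb_i(t)\,dt.
\end{equation}
This is the price that voter $i$ is charged for an approved candidate outside $W$.

\begin{lemma}\label{lem:prices}
For any bid function, let $T\subseteq\mathcal C$, $S\subseteq\mathcal N$, and $g\ge1$ satisfy $u_i(T)\ge u_i(W)+g$ for all $i\in S$.
Then
\[
  \sum_{i\in S}w_i\Bigl(g\,r_i+\sum_{c\in A_i\cap W}\min\{p_{i,c},r_i\}\Bigr)\le|T|.
\]
\end{lemma}

\begin{proof}
Each $c\in W$ has $\sum_{i:c\in A_i}w_ip_{i,c}=1$.
Each $c\notin W$ satisfies~\eqref{eq:invariant} until the process stops, and averaging as in~\eqref{eq:price} gives $\sum_{i:c\in A_i}w_ir_i\le1$.
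Summing over $c\in T$ and omitting the voters outside $S$, we obtain
\[
  \sum_{i\in S}w_i\Bigl(u_i(T\setminus W)\,r_i+\sum_{c\in A_i\cap W\cap T}p_{i,c}\Bigr)\le|T|.
\]
For $i\in S$ we have $u_i(T\setminus W)\ge g+u_i(W\setminus T)$.
The expression in parentheses is therefore at least
\[
  g\,r_i+\sum_{c\in(A_i\cap W)\setminus T}r_i+\sum_{c\in A_i\cap W\cap T}p_{i,c}
  \ \ge\ g\,r_i+\sum_{c\in A_i\cap W}\min\{p_{i,c},r_i\}.\qedhere
\]
\end{proof}

We now turn to Phragm\'en with reserves and set $\omega=1/6$.
Fix one voter and drop her index.
Let $p_1,\ldots,p_u$ be her payments in the order in which they were made, and put
\[
  Q_j=p_1+\cdots+p_{j-1},\qquad x_j=\min\Bigl\{p_j,\frac{Q_j}5\Bigr\}.
\]
When the process stops, let $P^*=\sum_jp_j$ be her total payment, and put
\[
  x^*=\min\Bigl\{b^*,\frac{P^*}5\Bigr\},\qquad E^*=\frac{11(b^*)^2+3(x^*)^2}{20}.
\]
Under sequential Phragm\'en, a payment $p$ contributes $p^2/2$ to the integral of the bid.
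The next lemma shows that with reserves it contributes at least $\frac6{11}p^2$.
The contribution is $\frac9{14}p^2$ if the payment is at most a fifth of the earlier spending.

\begin{lemma}\label{lem:area}
We have $\int_0^Lb(t)\,dt=E^*+\sum_{j=1}^u\alpha_j$, where
\begin{equation}\label{eq:alpha}
  \alpha_j=\frac{153p_j^2-6p_jx_j+33x_j^2}{280}
  =\frac6{11}\,p_j^2+\frac{33}{280}\Bigl(x_j-\frac{p_j}{11}\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
At any moment, let $P$ be the amount paid so far, let $x=\min\{b,P/5\}$, and let $E=(11b^2+3x^2)/20$.
Then $E$ starts at zero and ends at $E^*$.
Between payments, $b$ and $x$ are piecewise linear in $t$, and~\eqref{eq:reserve} gives $\frac{11}{10}b'+\frac3{10}x'=1$.
Since $x'\ne0$ only where $x=b$,
\[
  E'=\frac{11}{10}\,b\,b'+\frac3{10}\,x\,x'=b.
\]
It remains to show that $E$ falls by $\alpha_j$ at the $j$th payment.

Just before this payment, $b=p_j$ and $x=x_j$.
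Just after it, the balance equals the reserve $(p_j+3x_j)/10$.
As $x_j\le Q_j/5$, we have
\[
  \frac{p_j+3x_j}{14}\le\frac{p_j+Q_j}{5}.
\]
Hence the new solution of~\eqref{eq:reserve} has $b=x=(p_j+3x_j)/14$, and $E$ falls by
\[
  \frac{11p_j^2+3x_j^2}{20}-\frac{(p_j+3x_j)^2}{280}=\alpha_j.\qedhere
\]
\end{proof}

The next two lemmas bound the two losses.
In their application, $\mu-1$ will be the number of payments that exceed $r$.

\begin{lemma}\label{lem:payments}
Let $G\subseteq\{1,\ldots,u\}$ and $\mu=|G|+1$.
Then
\[
  D_1:=\sum_{j\in G}\Bigl(p_j-\frac{5\mu}{6}\alpha_j\Bigr)
  \le\min\Bigl\{\frac{11(\mu-1)}{20\mu},\ \frac7{15}\Bigr\}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:alpha}, each summand is at most $p_j-\frac{5\mu}{11}p_j^2\le\frac{11}{20\mu}$.
This proves the first bound.

For the second bound, put $\theta=\frac{14}{15\mu}$ and write $p_j=\theta y_j$, $x_j=\theta z_j$, and $Q_j=\theta Y_j$.
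The $j$th summand equals $\theta(\frac12+\varepsilon_j)$, where
\[
  \varepsilon_j=y_j-\frac{153y_j^2-6y_jz_j+33z_j^2}{360}-\frac12.
\]
Let $J=\{j\in G:\varepsilon_j>0\}$.
It suffices to prove $\sum_{j\in J}\varepsilon_j\le\frac12$, for then $D_1\le\theta\mu/2=7/15$.

The second expression in~\eqref{eq:alpha} gives $\varepsilon_j\le f(y_j)$, where $f(y)=y-\frac{14}{33}y^2-\frac12$.
The maximum of $f$ is $\frac5{56}$.
We have $f(y)<0.08y$ for all $y$, because $0.92^2<\frac{28}{33}$.
Also, $f$ is increasing on $[0,0.7]$ and $f(0.7)<0$.
Thus every $j\in J$ satisfies
\begin{equation}\label{eq:excess}
  \varepsilon_j<0.09,\qquad \varepsilon_j<0.08\,y_j,\qquad y_j>0.7.
\end{equation}
If $z_j=y_j$, then $\varepsilon_j=-\frac12(y_j-1)^2\le0$.
Hence $z_j=Y_j/5$ for every $j\in J$.
Maximizing the formula for $\varepsilon_j$ over $y_j$ gives
\[
  \varepsilon_j\le\psi(z_j),\qquad\text{where}\quad
  \psi(z)=\frac{10}{17}\Bigl(1+\frac z{60}\Bigr)^2-\frac{11}{120}z^2-\frac12.
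\]
The function $\psi$ is decreasing for $z\ge0.96$, with $\psi(0.96)<0.023$ and $\psi(1.1)<0$.
So every $j\in J$ has $Y_j<5.5$.

Since $Y_{j+1}=Y_j+y_j$, the last inequality in~\eqref{eq:excess} shows that at most one $j\in J$ has $4.8\le Y_j<5.5$.
This index contributes less than $0.023$.
Among the indices $j\in J$ with $Y_j<4.8$, the last contributes less than $0.09$.
The values $y_j$ of the others sum to less than $4.8$, so together they contribute at most $0.08\cdot4.8$.
Therefore
\[
  \sum_{j\in J}\varepsilon_j\le0.023+0.09+0.384<\frac12.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:balance}
Suppose $L=1$.
For an integer $\mu\ge1$, let $D_2=1-P^*-\frac{\mu}{6}b^*-\frac{5\mu}{6}E^*$.
Then
\[
  D_2\le
  \begin{cases}
    \dfrac3{50}+\dfrac{6}{11\mu}\Bigl(\dfrac{517}{500}-\dfrac\mu6\Bigr)^2 & \text{if }\mu\in\{1,2\},\\[9pt]
    0.1032 & \text{if }\mu=3,\\[3pt]
    \dfrac{(42-5\mu)^2}{2100\mu} & \text{if }4\le\mu\le7,\\[9pt]
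    \dfrac1{300} & \text{if }\mu\ge8.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Write $b=b^*$ and $x=x^*$.
Equation~\eqref{eq:reserve} gives $1-P^*=\frac{11}{10}b+\frac3{10}x$, and so
\begin{equation}\label{eq:D2}
  D_2=\Bigl[\Bigl(\frac{11}{10}-\frac\mu6\Bigr)b-\frac{11\mu}{24}b^2\Bigr]
      +\Bigl[\frac3{10}x-\frac\mu8x^2\Bigr].
\end{equation}
From the definition of $x$ we have
\begin{equation}\label{eq:constraints}
  0\le x\le b,\qquad \frac{53}{10}x+\frac{11}{10}b\le1.
\end{equation}

Let $\mu\le2$.
By~\eqref{eq:constraints}, the second bracket in~\eqref{eq:D2} is at most $\frac3{10}x\le\frac3{50}(1-\frac{11}{10}b)$.
Hence $D_2\le\frac3{50}+(\frac{517}{500}-\frac\mu6)b-\frac{11\mu}{24}b^2$, and maximizing over $b$ gives the claim.

Let $\mu=3$.
The first bracket is at most $\frac{18}{275}$.
By~\eqref{eq:constraints}, $x\le\frac5{32}$, and the second bracket is increasing in this range.
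Thus $D_2\le\frac{18}{275}+\frac3{64}-\frac{75}{8192}<0.1032$.

Let $4\le\mu\le7$.
The right-hand side of~\eqref{eq:D2} is a strictly concave quadratic in $(b,x)$.
Its unconstrained maximizer is $b=\frac6{5\mu}-\frac2{11}$, $x=\frac6{5\mu}$, which violates $x\le b$.
Its maximum on the half-plane $x\le b$ is therefore attained on the line $x=b$.
On this line it equals
\[
  \Bigl(\frac75-\frac\mu6\Bigr)b-\frac{7\mu}{12}b^2\le\frac{(42-5\mu)^2}{2100\mu}.
\]
For $\mu=7$ this bound is $\frac1{300}$.
It also applies to $\mu\ge8$, because $D_2$ is nonincreasing in $\mu$.
\end{proof}

These estimates yield the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that every voter satisfies
\begin{equation}\label{eq:value}
  r+\sum_{j=1}^u\min\{p_j,r\}>\frac9{17}L.
\end{equation}
Equation~\eqref{eq:reserve} is preserved when times, bids, and payments are all divided by $L$, and both sides of~\eqref{eq:value} are then divided by $L$.
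In proving~\eqref{eq:value} we may thus assume $L=1$.

Let $G=\{j:p_j>r\}$ and $\mu=|G|+1$.
Since every $\alpha_j$ is nonnegative, Lemma~\ref{lem:area} gives
\[
  r\ge\frac16b^*+\frac56\Bigl(E^*+\sum_{j\in G}\alpha_j\Bigr).
\]
Consequently,
\[
  r+\sum_{j=1}^u\min\{p_j,r\}=\mu r+P^*-\sum_{j\in G}p_j\ge1-D_1-D_2.
\]
Lemmas~\ref{lem:payments} and~\ref{lem:balance} give the following upper bounds, rounded up to four decimal places.
\begin{center}
\begin{tabular}{lccccccc}
\hline
$\mu$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $\ge7$\\
\hline
$D_1$ & $0$ & $0.2750$ & $0.3667$ & $0.4125$ & $0.4400$ & $0.4584$ & $0.4667$\\
$D_2$ & $0.4704$ & $0.1939$ & $0.1032$ & $0.0577$ & $0.0276$ & $0.0115$ & $0.0034$\\
\hline
$D_1+D_2$ & $0.4704$ & $0.4689$ & $0.4699$ & $0.4702$ & $0.4676$ & $0.4699$ & $0.4701$\\
\hline
\end{tabular}
\end{center}
Every entry of the last row is smaller than $8/17=0.47058\ldots$, which proves~\eqref{eq:value}.

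Now let $T$ be nonempty, and let $S$ be the set of voters who strictly prefer $T$ to $W$.
We may assume $S\ne\varnothing$.
Lemma~\ref{lem:prices} with $g=1$ and~\eqref{eq:value} give $\frac9{17}L\wt(S)<|T|$.
By~\eqref{eq:time},
\[
  \wt(S)<\frac{17}{9}\cdot\frac{|T|}{L}\le\frac{17}9\cdot\frac{n|T|}{k+1}.\qedhere
\]
\end{proof}

For bids that are a fixed fraction of the balance, the same argument needs no case distinction.

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Put $\varphi=\frac2{g+1}$ and $\omega=0$.
Fix a voter, and again rescale her history so that $L=1$.
Between payments, $b^2/(2\varphi)$ has derivative $b$.
A payment $p_j$ multiplies the bid by $1-\varphi$, so it lowers $b^2/(2\varphi)$ by $(1-\frac\varphi2)p_j^2$.
Writing $B=1-P^*$ for her final balance, we obtain
\[
  r=\int_0^1b(t)\,dt=\frac{g}{g+1}\sum_jp_j^2+\frac{B^2}{g+1}.
\]
Let $G=\{j:p_j>r\}$ and $\mu=|G|+g$.
Then
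\begin{align*}
  g\,r+\sum_j\min\{p_j,r\}
  &\ge1-\sum_{j\in G}\Bigl(p_j-\frac{\mu g}{g+1}p_j^2\Bigr)-\Bigl(B-\frac{\mu}{g+1}B^2\Bigr)\\
  &\ge1-|G|\cdot\frac{g+1}{4\mu g}-\frac{g+1}{4\mu}
  =\frac{3g-1}{4g}.
\end{align*}
In the original scale the lower bound is $\frac{3g-1}{4g}L$.
The theorem follows from Lemma~\ref{lem:prices} and~\eqref{eq:time}.
\end{proof}

Algorithm~\ref{alg:rule} never uses the committee size, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:monotone}
There is a committee monotone rule that returns a $17/9$-stable committee for every weighted approval election and every committee size.
For rational weights it runs in polynomial time.
\end{corollary}

\section{A Lower Bound}\label{sec:lower}

As noted in the introduction, the result of Becker and Frank~\cite{beckerfrank2026} rules out $1$-stable rankings in general.
We give an explicit factor larger than one that is also unattainable.
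The argument uses only two committee sizes.

\begin{theorem}\label{thm:lower}
There are an unweighted election and an integer $k$ such that no $31/30$-stable committee of size $k$ is contained in a $31/30$-stable committee of size $2k$.
\end{theorem}

\begin{proof}
Let $\lambda=31/30$ and $q=1000$.
Let $s=h^2$ for a large integer $h$; all asymptotic notation refers to $h\to\infty$.
The voters form a group $N_1$ of size $s$ and a group $N_2$ of size $5s$.
Put $k=\lambda qn=6.2\,qs$.
A set $T$ that is strictly preferred by all voters in $S$ then $\lambda$-blocks a committee of size $k$ if $|T|\le q|S|$, and a committee of size $2k$ if $|T|\le2q|S|$.
There are three types of candidates.
\begin{center}
\begin{tabular}{lll}
\hline
Type & Supporters & Number of candidates\\
\hline
Internal & Two voters of $N_1$ & $2k+5s$ for each pair\\
Mixed & One voter of $N_1$ and one of $N_2$ & $2k+5s$ for each pair\\
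Common & All voters of $N_2$ & $5qs$\\
\hline
\end{tabular}
\end{center}
Suppose that $W\subseteq W'$ are $\lambda$-stable committees of sizes $k$ and $2k$.
Let $X,Y,Z$ be the numbers of internal, mixed, and common candidates in $W$, and define $X',Y',Z'$ likewise for $W'$.

We first show that $W$ contains many internal candidates.
Two voters of $N_1$ with utility below $2q$ could block with $2q$ of their internal candidates.
Hence at most one such voter exists, and the total utility of $N_1$ satisfies
\begin{equation}\label{eq:first-group}
  2X+Y\ge2q(s-1).
\end{equation}
Let $S$ consist of the voters of $N_2$ who approve fewer than $h$ mixed candidates in $W$.
Then $|S|\ge5s-k/h=5s-o(s)$.
If $Z+h\le q|S|$, there are at least $Z+h$ common candidates, and any $Z+h$ of them block $W$ with the support of $S$.
Thus $Z\ge5qs-o(s)$, and $X+Y=k-Z\le1.2\,qs+o(s)$.
Subtracting this from~\eqref{eq:first-group} gives
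\begin{equation}\label{eq:internal}
  X'\ge X\ge0.8\,qs-o(s).
\end{equation}

Next we construct a deviation from $W'$.
The voters of $N_1$ have total utility $2X'+Y'$ for $W'$.
Let $S_1$ consist of the $\lfloor sY'/(2X'+Y')\rfloor$ of them with the lowest utility.
Their total utility is at most $Y'$.
Let $T$ contain the common candidates of $W'$ and, for each voter of $N_2$, one more mixed candidate than she approves in $W'$.
This uses $Y'+5s$ mixed candidates, whose supporters in $N_1$ we may choose freely.
Since $Y'+5s\ge Y'+|S_1|$, we can choose them so that every voter of $S_1$ also strictly prefers $T$ to $W'$.
Stability of $W'$ now requires
\[
  2q\,(5s+|S_1|)<|T|=2k-X'+5s.
\]
Write $X'=xqs$ and $Y'=yqs$.
Dividing by $qs$, we get
\[
  x+\frac{2y}{2x+y}<2.4+\frac5q+\frac2s=2.405+o(1).
\]
Since $Z'\le5qs$, we have $x+y\ge7.4$.
The left-hand side is therefore at least
\[
  F(x)=x+2-\frac{4x}{x+7.4}.
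\]
The function $F$ is continuous and increasing for $x\ge0$, and $F(0.8)>2.409$.
For large $h$, this contradicts~\eqref{eq:internal}.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

The factor $2$ that Lin and Wang~\cite{linwang2026} established for sequential Phragm\'en is not optimal among committee monotone rules.
Letting voters keep a reserve lowers it to $17/9$, with essentially the same algorithm.
When the committee size is known in advance, the rule of Becker, Greger, and Peters~\cite{becker2026core} gives the stronger guarantee.
Our improvement concerns one ranking that has to serve all sizes.

The main open question is the smallest $\lambda$ for which every election has a $\lambda$-stable ranking.
Our results place it between $31/30$ and $17/9$, and we have no reason to believe that either bound is tight.
Theorem~\ref{thm:gain} shows that much of the loss in our analysis comes from deviations with small gains, which makes $4/3$ a natural next target.
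We also do not claim that Phragm\'en with reserves satisfies PJR, since the usual proof needs voters to bid their whole balance.
It would be interesting to combine PJR at every prefix with a stability factor below $2$.

\end{document}
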